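\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\sspan}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Combinatorially aperiodic sets of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite set of convex $d$-polytopes is \emph{combinatorially aperiodic} if Euclidean $d$-space has a locally finite face-to-face tiling by convex polytopes combinatorially equivalent to its members, while no such tiling has a combinatorial automorphism of infinite order. Schulte showed that no such set exists in the plane, and asked whether one exists in some dimension $d\geq 3$.

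In this article, we answer this question in the affirmative. In every sufficiently large dimension, we construct a finite set of convex polytopes that admits tilings, all of which have a finite combinatorial automorphism group. We end with open problems on low dimensions and on single prototiles.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\PP$ be a finite set of convex $d$-polytopes, called \emph{prototiles}. A \emph{$\PP$-tiling} is a locally finite face-to-face tiling of Euclidean space $\E^d$ by convex polytopes, each combinatorially equivalent to a member of $\PP$. No condition is placed on the sizes or shapes of the tiles. A \emph{combinatorial automorphism} of a tiling is an automorphism of its poset of faces.

The study of these tilings goes back to Danzer, who asked which convex polytopes tile space in this sense; see \cite{DGS83}. Gr\"unbaum, Mani-Levitska and Shephard \cite{GMS84} proved that every simplicial $3$-polytope does. Schulte found $3$-polytopes that do not \cite{Sc85}, although all of them do once the face-to-face condition is dropped \cite{Sc84}.

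For tilings by \emph{congruent} copies, aperiodic sets of prototiles have been known since the work of Berger \cite{Be66} and Robinson \cite{Ro71}, and one tile is enough \cite{SMKG24}. Schulte \cite{Sc03} introduced the combinatorial counterpart: $\PP$ is \emph{combinatorially aperiodic} if a $\PP$-tiling exists, but no $\PP$-tiling has a combinatorial automorphism of infinite order. He showed that this never happens in the plane, and raised the following question, which is recorded as open in his survey \cite[\S4]{Sc10}: \emph{Are there any combinatorially aperiodic sets of prototiles in dimensions $d\geq3$?} To our knowledge, no example was known in any dimension. Our main result is the following.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
There is an integer $d_0$ such that, for every $d\geq d_0$, there is a finite set $\PP$ of convex $d$-polytopes with the following properties:
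\begin{enumerate}
\item a $\PP$-tiling of $\E^d$ exists;
\item every $\PP$-tiling has a finite combinatorial automorphism group.
\end{enumerate}
In particular, $\PP$ is combinatorially aperiodic.
\end{thm}

Two obstacles prevent a direct use of matching rules. However a facet is marked, it also fits the mirror image of its own tile, so a tiling may \emph{fold}. Moreover, the prototiles do not prescribe the number of tiles around a face of codimension $2$, so a tiling may \emph{branch}.

We first overcome both obstacles on the $2$-sphere. In \S\ref{se:Fans} we construct two complete fans $\Phi_0,\Phi_1$ in $\R^3$, and prove that their cones can be assembled in only one way.

\begin{thm}[Theorem~\ref{thm:rigid}]
Let $\Phi\in\{\Phi_0,\Phi_1\}$. Every fan over $\Phi$, in the sense of Definition~\ref{def:over}, is isomorphic to $\Phi$, and all its piecewise linear functions are linear.
\end{thm}

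In \S\ref{se:Prototiles} we define the prototiles and exhibit a tiling. Each prototile has a distinguished face of codimension $3$, its \emph{spine}. In \S\ref{se:Stars} we show that, in any $\PP$-tiling, the tiles around a spine form a copy of $\Phi_0$ or $\Phi_1$. Their union is not convex, and its bumps and dents force it to interlock with its neighbours. We deduce in \S\ref{se:Apex} that all the tiles determine one and the same point of $\E^d$, and that the finitely many tiles containing this point can be recognized combinatorially. Finally, we discuss in \S\ref{se:Open} the cases that remain open, namely low dimensions and a single prototile.

Several of our tools are classical. Shapes are encoded in face lattices by means of Gale diagrams and Lawrence's construction \cite[Lecture~6]{Zi95}. Complete fans whose piecewise linear functions are all linear are familiar from toric geometry \cite{Fu93}. Angle assignments are used as in small cancellation theory \cite{MW02}, and bumps and dents as in \cite{Ro71}.

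%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two rigid fans}\label{se:Fans}

By a \emph{fan} we mean a complete fan of pointed polyhedral cones in a $3$-dimensional real vector space. We regard it as a subdivision of the sphere, and call its cones of dimension $1,2,3$ \emph{vertices}, \emph{edges} and \emph{faces}. A function on a union of faces is \emph{piecewise linear} if it is continuous and its restriction to each face is linear.

\subsection{Construction of the fans}\label{ss:Construction}
Let $N$ be a sufficiently large multiple of $20$. Write $[\theta,\zeta]$ for the ray through $(\cos\theta,\sin\theta,\zeta)\in\R^3$. For $1\leq i\leq 2N$ and $j\in\Z/2N\Z$, set
\[
r_{i,j}=\Big[\frac{\pi j}{N},\ \zeta_i+\frac{(-1)^{i+j}}{8N}\Big],\qquad \zeta_i=\frac{2i-1-2N}{4N}.
\]
The edges $r_{i,j}r_{i,j+1}$ form the $i$-th \emph{zigzag}. Join $r_{i,j}$ to $r_{i+1,j}$ when $i+j$ is even. For even $j$, join $r_{2N,j}$ to $[\pi j/N,1]$ and $r_{1,j}$ to $[\pi j/N,-1]$. Join these new vertices cyclically, so as to form two \emph{polar polygons}.

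We call the resulting trivalent graph the \emph{tube}. Besides the polar polygons, it has two rows of $N$ pentagons and $2N-1$ rows of $N$ hexagons. From now on, the word \emph{hexagon} refers only to these faces. Those of the middle row are \emph{equatorial}.

All the faces are strictly convex. Indeed, the arc from $r_{i,j-1}$ to $r_{i,j+1}$ meets the meridian of $r_{i,j}$ at height $\zeta_i-(-1)^{i+j}/(8N)+O(N^{-2})$, and the third edge at $r_{i,j}$ follows this meridian away from the arc. Convexity at the polar vertices is clear.

We now subdivide each polar polygon, drawn in the plane $x_3=\pm1$. Let $s=1/100$, $Q=[-2s,2s]^2$ and $Q'=[-s,s]^2$. Draw:
\begin{itemize}
\item the boundaries of $Q$ and $Q'$, and the \emph{diameter} $x_1=0$;
\item the four \emph{hips}, which join corresponding corners of $Q$ and $Q'$;
\item the segments from $(2s,2s)$ to the polar vertices with $\theta=\pi/10$ and $\theta=3\pi/10$, and their images under sign changes of $x_1,x_2$.
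\end{itemize}
This gives a fan $\Xi$. The fan $\Phi_0$ is obtained from $\Xi$ by erasing $\partial Q$, and the fan $\Phi_1$ by erasing $\partial Q'$ and the hips. In both cases we suppress the vertices of valence $2$ left on the diameter; see Figure~\ref{fig:fans}. All faces of the three fans are strictly convex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\foreach \X/\nm in {0/{\Xi},2.4/{\Phi_0},4.8/{\Phi_1}}{
 \begin{scope}[shift={(\X,0)}]
  \draw (0,0) circle (1);
  \draw (0,-1)--(0,1);
  \foreach \a in {1,-1}{\foreach \b in {1,-1}{
    \draw ({\a*0.951},{\b*0.309})--({\a*0.3},{\b*0.3})--({\a*0.588},{\b*0.809});}}
  \node at (0,-1.2) {$\nm$};
 \end{scope}}
\foreach \X in {0,4.8}{
 \begin{scope}[shift={(\X,0)}]\draw (-0.3,-0.3) rectangle (0.3,0.3);\end{scope}}
\foreach \X in {0,2.4}{
 \begin{scope}[shift={(\X,0)}]
  \draw (-0.15,-0.15) rectangle (0.15,0.15);
  \foreach \a in {1,-1}{\foreach \b in {1,-1}{
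    \draw ({\a*0.15},{\b*0.15})--({\a*0.3},{\b*0.3});}}
 \end{scope}}
\end{tikzpicture}
\caption{The three subdivisions of a polar polygon (not to scale).}
\label{fig:fans}
\end{figure}

The \emph{inner faces} of $\Phi_0$ are the four halves of the two squares $Q'$, and those of $\Phi_1$ are the four halves of the two squares $Q$. A \emph{slope} is a face of $\Xi$ between $\partial Q'$ and $\partial Q$. Consider the function
\[
h(x)=\max\big\{0,\ \min\{s|x_3|,\ 2s|x_3|-|x_1|,\ 2s|x_3|-|x_2|\}\big\},
\]
and write $h=h_++h_-$, with $h_\pm$ supported in $\pm x_3\geq0$. It is piecewise linear on $\Xi$. It bends convexly along $\partial Q$, and concavely along $\partial Q'$ and the hips. We call these edges of $\Xi$ \emph{creases}; across the other edges $h$ is linear. Hence
\begin{equation}\label{eq:h}
h\text{ is convex on each face of }\Phi_0\text{ and concave on each face of }\Phi_1 .
\end{equation}
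In both cases, its maximal domains of linearity in a face are faces of $\Xi$. Every crease borders a slope, and every slope has an edge in $\partial Q$ and an edge in $\partial Q'$.

\subsection{Piecewise linear functions}
A \emph{flower} is the union of a hexagon and its six neighbours, provided these are hexagons too.

\begin{lem}\label{lem:flower}
After an arbitrarily small perturbation of the vertices of the tube, fixing the ends of the diameters, all vertices of $\Xi$ are rational rays and every piecewise linear function on a flower is linear.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_6$ span the vertices of the central hexagon, and let $w_i$ span the third neighbour of $u_i$. Subtracting a linear function, we may assume that the given function vanishes on the central hexagon. On the face across $u_iu_{i+1}$ it is then $c_i\det(u_i,u_{i+1},\cdot)$, and continuity gives
\[
c_{i-1}\det(u_{i-1},u_i,w_i)=c_i\det(u_i,u_{i+1},w_i).
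\]
These determinants are nonzero. So all the $c_i$ vanish unless
\[
\prod_i\det(u_{i-1},u_i,w_i)=\prod_i\det(u_i,u_{i+1},w_i).
\]
This polynomial equation is nontrivial, as its dependence on $w_1$ shows. We choose rational vectors that violate it for every flower.
\end{proof}

We fix such a perturbation, of size at most $N^{-2}$ and small enough to preserve everything in \S\ref{ss:Construction}.

\begin{lem}\label{lem:PL}\
\begin{enumerate}
\item Let $\Psi$ be a fan combinatorially isomorphic to $\Phi_0$ or $\Phi_1$. A piecewise linear function on $\Psi$ that vanishes on the equatorial faces is zero.
\item Every piecewise linear function on $\Xi$ has the form $\ell+a_+h_++a_-h_-$, with $\ell$ linear.
\end{enumerate}
\end{lem}

\begin{proof}
A linear function vanishing on two edges of a face is zero. For (1), apply this to the successive rows, then to the faces along the polar polygons, and then to the inner faces.

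For (2), Lemma~\ref{lem:flower} and the same argument allow us to assume that the function vanishes outside the two squares $Q$. On each slope it is then a multiple of $h$. By continuity, the multiple is the same for all the slopes of one square, and this determines the function on $Q'$.
\end{proof}

\subsection{Angles}\label{ss:Angles}
Let $\Phi\in\{\Phi_0,\Phi_1\}$. Suppose that each corner of a fan is given a real number $\alpha$, its \emph{angle}, a full turn being $1$. Define the \emph{curvature} of a vertex $r$ and of a face $\sigma$ by
\[
\kappa(r)=1-\sum_{\text{corners at }r}\alpha,\qquad \kappa(\sigma)=1-\sum_{\text{corners of }\sigma}\Big(\frac12-\alpha\Big).
\]
By Euler's formula, the sum of all the curvatures is $2$.

\begin{lem}\label{lem:angles}
There are angles on $\Phi$ with the following properties.
\begin{enumerate}
\item All angles are at least $1/4$, and those at zigzag vertices are at least $3/10$. Every edge of the tube has an endpoint at which all angles exceed $1/4$.
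\item Every vertex has curvature $0$.
\item Equatorial faces have curvature $40/N$, and all other faces have curvature at most $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta=5/N$. At a zigzag vertex, one side of the zigzag has one corner and the other side has two. Start with all three angles equal to $1/3$. Add a total of $2\eta$ on the side facing the equator, and subtract a total of $2\eta$ on the other side, sharing equally where there are two corners. Each zigzag then changes the angle sum of an adjacent face by $\pm4\eta$. So equatorial hexagons have curvature $8\eta$, and the other hexagons have curvature $0$.

At a vertex of valence $4$, use four angles $1/4$. At a trivalent vertex of a polar polygon, give $1/4+2\eta$ to the two pentagons and $1/2-4\eta$ to the third face. A pentagon then has angle sum at most $(1-4\eta)+2(1/4+2\eta)=3/2$, so its curvature is at most $0$. In $\Phi_0$, use three angles $1/3$ at each corner of $Q$; at each corner of $Q'$, give $1/4$ to the inner face and $3/8$ to the others.

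Inner faces now have four angles $1/4$, hence curvature $0$. Each remaining face has $N/10-1$ angles equal to $1/2-4\eta$, so its curvature is at most $1-4\eta(N/10-1)\leq0$.
\end{proof}

\subsection{Fans over $\Phi$}

\begin{defi}\label{def:over}
A \emph{fan over $\Phi$} is a fan $\Psi$ with the following data.
\begin{enumerate}
\item Each vertex of $\Psi$ is labelled by a vertex of $\Phi$, in such a way that the labels of every face $\tilde\sigma$ of $\Psi$, read in cyclic order, are the vertices of a face $\sigma$ of $\Phi$, each occurring once and in cyclic order. We call $\tilde\sigma$ a \emph{lift} of $\sigma$.
\item Each lift $\tilde\sigma$ of a hexagon $\sigma$ has a \emph{chart}, that is, a linear isomorphism mapping $\sigma$ onto $\tilde\sigma$ and respecting labels. If two such lifts share an edge, their charts agree on the corresponding edge of $\Phi$.
\end{enumerate}
\end{defi}

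Either orientation is allowed in (1), and two lifts of the same face may be adjacent.

\begin{thm}\label{thm:rigid}
If $N$ is large enough, then for every fan $\Psi$ over $\Phi$ the labelling is a combinatorial isomorphism, and every piecewise linear function on $\Psi$ is linear.
\end{thm}

\begin{proof}
Pull back the angles of Lemma~\ref{lem:angles} to $\Psi$. Let $\nu(\sigma)$ be the number of lifts of $\sigma$, and let $\bar\nu$ be the average of $\nu$ over the equatorial faces.

\smallskip\noindent\textbf{Step 1: curvature of vertices.}
Going around a vertex $\tilde r$ of $\Psi$ with label $r$ gives a closed walk, of length $m\geq3$, on the cycle formed by the corners at $r$. Call $\tilde r$ \emph{regular} if this walk uses each corner exactly once.

If the winding number of the walk is nonzero, it uses every corner. Then $\kappa(\tilde r)\leq0$, with equality only if $\tilde r$ is regular. If the winding number is zero, each corner is used an even number of times, so $m\geq4$. Again $\kappa(\tilde r)\leq0$, and the inequality is strict if all angles at $r$ exceed $1/4$.

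A corner of $\Psi$ is \emph{bad} if it lies at an irregular vertex labelled by a zigzag vertex. At such a vertex $m\geq4$, so $\kappa\leq1-3m/10\leq-m/20$. If $b$ is the number of bad corners, we obtain
\begin{equation}\label{eq:GB}
2\ \leq\ \sum_\sigma\nu(\sigma)\kappa(\sigma)-\frac b{20}\ \leq\ 40\bar\nu-\frac b{20}.
\end{equation}
In particular, $\bar\nu\geq1/20$ and $b\leq800\bar\nu$.

\smallskip\noindent\textbf{Step 2: great circles.}
Let $\sigma$ be an equatorial face, centred at longitude $\theta_\sigma$. Let $\Gamma_\sigma$ be the great circle $\zeta=\frac14\sin(\theta-\theta_\sigma)$, moved by $O(N^{-2})$ so as to avoid the vertices of $\Phi$. It crosses a cyclic sequence of distinct hexagons $\sigma=\sigma_0,\sigma_1,\dots,\sigma_k$, each of which is the centre of a flower. Let $b_\sigma$ be the number of bad corners in lifts of these hexagons. We claim that
\begin{equation}\label{eq:ring}
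\nu(\sigma)\leq1+b_\sigma .
\end{equation}

Start from a lift $\tilde\sigma_0$. As long as $\tilde\sigma_i$ has no bad corner, its neighbour across the appropriate edge is a lift $\tilde\sigma_{i+1}$ of $\sigma_{i+1}$. Distinct starting lifts give distinct lifts at every stage. So all but at most $b_\sigma$ starting lifts give a \emph{ring} $\tilde\sigma_0,\dots,\tilde\sigma_k$ without bad corners.

In a ring, the charts of $\tilde\sigma_i$ and of its six neighbours form a piecewise linear map on the flower of $\sigma_i$. By Lemma~\ref{lem:flower}, these charts coincide. Hence all faces of the ring have the same chart $A$. Thus the great circle $A(\Gamma_\sigma)$ lies in the interior of the union of the ring. Any two great circles meet, so any two rings share a face, and therefore have the same starting lift. This proves \eqref{eq:ring}.

Hexagons have diameter $O(1/N)$. For given $\theta$ and $\zeta$, the condition $|\frac14\sin(\theta-\theta_\sigma)-\zeta|=O(1/N)$ holds for $O(\sqrt N)$ of the $N$ equally spaced values $\theta_\sigma$. So each hexagon meets $O(\sqrt N)$ of the circles, and $\sum b_\sigma\leq c\sqrt N\,b$ for an absolute constant $c$.

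\smallskip\noindent\textbf{Step 3: there are no bad corners.}
Let $\Sigma$ be the sum of $\max\{\nu(\sigma)-1,0\}$ over the equatorial faces. Steps 1 and 2 give $\Sigma\leq800c\sqrt N\,\bar\nu$. Since $N\bar\nu\leq N+\Sigma$, for large $N$ we get $\bar\nu\leq2$ and $\Sigma\leq1600c\sqrt N$.

Some equatorial face has $\nu=1$, since otherwise $N/20\leq N\bar\nu\leq2\Sigma$. Now let $\sigma,\sigma'$ be adjacent faces of $\Phi$. Each edge of $\Psi$ over their common edge lies either in one lift of each, or in two lifts of one of them. So $\nu(\sigma)\equiv\nu(\sigma')\pmod2$. Hence $\nu$ is odd, and in particular $\nu\geq1$, on all faces.

The faces of $\Phi$ have total curvature $2$, so the first inequality of \eqref{eq:GB} now yields $2\leq2+40\Sigma/N-b/20$. Thus $b\leq800\Sigma/N<1$, that is, $b=0$. By \eqref{eq:ring}, $\nu=1$ on all equatorial faces.

\smallskip\noindent\textbf{Step 4: all vertices are regular.}
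The faces of $\Psi$ now have total curvature at most $2$, so every vertex of $\Psi$ has curvature $0$. By Step 1, a vertex is therefore regular if all angles at its label exceed $1/4$. By Lemma~\ref{lem:angles}(1), $\nu$ takes the same value on both sides of every edge of the tube. So $\nu=1$ on all faces that are not inner.

At a vertex of the lift of such a face, the walk of Step 1 uses some corner exactly once. Its winding number is nonzero, so the vertex is regular. Next, an inner face has three consecutive edges that it shares with faces that are not inner, and these edges cover its four vertices. In a lift, if one endpoint of such an edge is regular, then the face across it is not inner, and so the other endpoint is regular too. Hence a lift of an inner face that has one regular vertex has only regular vertices. By connectedness, all vertices of $\Psi$ are regular.

The labelling is thus a covering of the sphere, hence an isomorphism. The last assertion follows by applying Lemma~\ref{lem:flower} through the charts, and then Lemma~\ref{lem:PL}(1).
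\end{proof}

We fix such an $N$ for the rest of the article.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The prototiles}\label{se:Prototiles}

\subsection{A rigid vector configuration}

\begin{lem}\label{lem:V}
There is a finite spanning set $V=-V$ of nonzero vectors in $\R^3$, no two on the same ray, with the following properties.
\begin{enumerate}
\item The matroid of $V$ is connected. Every family $(v')_{v\in V}$ in $\R^3$ with the same matroid has the form $v'=c_vAv$, with $A\in GL_3(\R)$ and $c_v\neq0$.
\item No vector of $V$ is parallel to a vertex of $\Xi$.
\item Every vertex of $\Xi$ lies in two distinct planes spanned by vectors of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a rational basis $b_1,b_2,b_3$ such that neither the plane $\sspan{b_2,b_3}$ nor the parallelogram $b_1+[0,1]b_2+[0,1]b_3$ contains a nonzero vector parallel to a vertex of $\Xi$. Let $V$ consist of the vectors
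\[
b_2,\quad b_3,\quad b_2+b_3,\quad b_1+\tfrac iMb_2+\tfrac jMb_3\quad(0\leq i,j\leq M)
\]
and their negatives. Then (2) holds. In the projective plane, the corners of one cell of this grid form a projective frame. All the other points are obtained successively as intersections of lines through earlier points, beginning with $b_2$, $b_3$ and $b_2+b_3$. This gives (1). Finally, each vertex of $\Xi$ is a rational point, so it lies on two lines that each contain two rational points of the parallelogram. So (3) holds for a suitable $M$.
\end{proof}

Fix a vector $e$ in the interior of the inner face of $\Phi_1$ on which $x_1,x_3\geq0$, such that
\begin{equation}\label{eq:generic}
e\text{ lies in no plane spanned by two elements of }V\cup\{\text{vertices of }\Xi\}.
\end{equation}
Then $-e$ is interior to another face of $\Phi_1$, and $h(\pm e)>0$.

Choose integers $m_v\geq N+19$ for $v\in V$, any two of which differ by at least $2$. Let $v_1,\dots,v_n$ be a list in which each $v\in V$ occurs $m_v$ times. We call $v_j$ the \emph{type} of the index $j$. Put $d=n+1$. Increasing the largest $m_v$ shows that $d$ can be any sufficiently large integer.

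\subsection{A tiling}
Use coordinates $(t,z)=(t,z_1,\dots,z_n)$ on $\E^d$. On the cone $B=\{z\geq0\}$, put $|z|=\sum z_j$ and
\[
X=te+\sum_jz_jv_j,\qquad p=|z|+\delta\,h(X)-\varepsilon|t|,\qquad q=|z|-\delta\,h(X)+|t|.
\]
Choose $\delta>0$ so small that $q>0$ on $B\setminus\{0\}$. Since $h(\pm e)>0$, the function $|z|+\delta h(X)$ is also positive there. By homogeneity, we can choose $\varepsilon>0$ such that $p>0$ on $B\setminus\{0\}$. Then choose $\lambda>1$ with $q<\lambda p$ and $p<\lambda q$ on $B\setminus\{0\}$.

\begin{defi}\label{def:P}
The set $\PP$ consists of the following subsets of $B$, which fall into three \emph{classes}:
\begin{align*}
\text{core tiles:}&\quad\{X\in\sigma,\ \pm t\geq0,\ p\leq1\},&&\sigma\text{ a face of }\Phi_0;\\
\text{full tiles:}&\quad\{X\in\sigma,\ p\geq1,\ q\leq\lambda\},&&\sigma\text{ a face of }\Phi_1;\\
\text{half tiles:}&\quad\{X\in\sigma,\ \pm t\geq0,\ q\geq\lambda,\ p\leq\lambda^2\},&&\sigma\text{ a face of }\Phi_0.
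\end{align*}
We say that the tile lies \emph{over} $\sigma$.
\end{defi}

By \eqref{eq:h}, $p$ is convex and $q$ is concave on $\{X\in\sigma,\ \pm t\geq0\}$ when $\sigma$ is a face of $\Phi_0$. Likewise, $p$ is concave and $q$ is convex on $\{X\in\sigma\}$ when $\sigma$ is a face of $\Phi_1$. So the prototiles are convex polytopes. Since $V=-V$, there are points with $X=0$, $t=0$ and all $z_j>0$. As the linear map $(X,t,|z|)$ is onto $\R^5$, the prototiles are $d$-dimensional, and the facets of a prototile $T$ over $\sigma$ are of the following four \emph{kinds}.
\begin{itemize}
\item The \emph{coordinate facets} $Z_j=T\cap\{z_j=0\}$; see also Lemma~\ref{lem:faces}(1).
\item The \emph{middle facet} $T\cap\{t=0\}$, if $T$ is not full.
\item The \emph{walls}, on which $X$ lies in a given edge of $\sigma$.
\item The \emph{lids}. A lid is the part of one of the bounding level sets of $p$ or $q$ on which $t$ has a given sign and $X\in\tau$, for a face $\tau\subseteq\sigma$ of $\Xi$. We call $\tau$ its \emph{label}.
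\end{itemize}
There are at most $N$ walls and $16$ lids, so at most $N+17$ facets are not coordinate facets.

\begin{prop}\label{prop:exists}
A $\PP$-tiling of $\E^d$ exists.
\end{prop}

\begin{proof}
By the choice of $\lambda$, each of the sets $\{p\leq1\}$, $\{q\leq\lambda\}$, $\{p\leq\lambda^2\}$, $\{q\leq\lambda^3\},\dots$ lies in the interior of the next, relative to $B$. So the core tiles, together with the dilates of the full and half tiles by $\lambda^{2k}$ for $k\geq0$, form a locally finite tiling of $B$. Reflecting in the hyperplanes $z_j=0$ gives a locally finite tiling of $\E^d$. By the list above, every facet of a tile is a facet of a second tile. A theorem of Gruber and Ryshkov \cite{GR89} states that a locally finite tiling of $\E^d$ by convex polytopes with this property is face-to-face.
\end{proof}

\subsection{Spines, bases and ribs}\label{ss:Faces}
Let $T$ be a prototile over $\sigma$. The \emph{support} of a point of $T$ is $\{j\mid z_j>0\}$. A face of $T$ is \emph{free} if it lies in no coordinate facet. We need names for some free faces.
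\begin{itemize}
\item The \emph{spine} is $E=T\cap\{X=0\}$. It has dimension $d-3$.
\item An \emph{end} is the intersection of $E$ with a lid. It is a facet of $E$.
\item A \emph{base} is the part $\Lambda$ of a bounding level set on which $X=0$ and $t=0$. It is a dilate of $\{z\geq0\mid\sum z_jv_j=0,\ |z|=1\}$, and has dimension $d-5$.
\item Given a base $\Lambda$ and a nonzero cone $\tau\subseteq\sigma$ of $\Xi$, let $G_\tau$ be the part of the same level set on which $t=0$ and $X\in\tau$. It has dimension $d-5+\dim\tau$. When $\tau$ is a vertex $r$, we call $G_r$ a \emph{rib} with \emph{label} $r$.
\end{itemize}
Core tiles have one base, and the other prototiles have two. The free facets of $E$ are its ends and, if $T$ is not full, its intersection with the middle facet. There are $2$, $3$ or $4$ of them according as $T$ is a core, half or full tile.

\begin{lem}\label{lem:faces}\
\begin{enumerate}
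\item If $G$ is a free face, the sets $G\cap Z_j$ are distinct facets of $G$, and the sets $G\cap Z_i\cap Z_j$ with $j\neq i$ are distinct facets of $G\cap Z_i$. The map $G\mapsto G\cap Z_i$ is an isomorphism from the poset of free faces onto the poset of faces of $Z_i$ lying in no other coordinate facet.
\item The minimal free faces are the bases. A face covering a base is a rib or a facet of $E$, and every free face not contained in $E$ contains a rib.
\item Let $v_j,v_l$ be linearly independent. No point of $E$ has support $\{j,l\}$. A rib $G_r$ has such a point if and only if $r$ lies in the cone spanned by $v_j$ and $v_l$. Such pairs exist and determine $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functions $X,t,p,q$ do not change when mass is moved between two coordinates of the same type. Take a relative interior point of $G$, and move its $j$-th coordinate, or its $i$-th and $j$-th coordinates, in this way. The only inequalities that become tight are $z_j\geq0$, or $z_i\geq0$ and $z_j\geq0$. The assertions follow.

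(2) A free face is an intersection of facets that are not coordinate facets. These include lids of at most one level set, so the face contains a base. Modulo the span of a base $\Lambda$, the tangent cone of $T$ along $\Lambda$ is
\[
\{(x,t,w)\mid x\in\sigma,\ w\geq f(x)+g(t)\},
\]
where $t$ ranges over a line or a half-line, and $f=\pm\delta h$ and $g$ are convex. An extreme ray of this cone either has $x=0$, or has $t=0$, $w=f(x)$ and $x$ on a vertex of $\Xi$. This proves (2).

(3) The first assertion follows from \eqref{eq:generic}. The others follow from Lemma~\ref{lem:V}(2),(3) and $V=-V$.
\end{proof}

\subsection{Matching of facets}
Let $F$ be a facet of $T$. Its \emph{coordinate facets} are the $F\cap Z_j$ with $Z_j\neq F$, and $v_j$ is the type of $F\cap Z_j$. The bases and ribs of $F$ are those of $T$ that lie in $F$, unless $F=Z_i$, in which case they are the intersections of those of $T$ with $Z_i$.

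\begin{prop}\label{prop:match}
Let $F,F'$ be facets of prototiles $T,T'$ with spines $E,E'$, and let $\varphi\colon F\to F'$ be a combinatorial isomorphism. Then:
\begin{enumerate}
\item $\varphi$ preserves coordinate facets and their types;
\item $\varphi$ preserves bases, ribs and the labels of ribs, and maps $E\cap F$ to $E'\cap F'$;
\item $F$ and $F'$ are of the same kind. If they are lids, they have the same label. If they are walls, $T$ and $T'$ are of the same class and $\varphi$ preserves ends.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Call two facets of $F$ \emph{twins} if they are equal, or are exchanged by a combinatorial automorphism of $F$ that fixes all other facets. This is an equivalence relation, and coordinate facets of the same type are twins. We claim that a coordinate facet has no other twins.

Suppose that an automorphism $\alpha$ exchanges $F\cap Z_j$ with a facet $R$ of $F$ and fixes the others. Choose $l$ with $v_l=-v_j$, $Z_l\neq F$ and $F\cap Z_l\neq R$. Choose a base $\Lambda$ of $F$; if $R$ is not a coordinate facet, take $\Lambda\subseteq R$. Let $a$ be the vertex of $\Lambda$ with support $\{j,l\}$. In both cases $a\in R$.

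If $R=F\cap Z_m$, then $\alpha(a)$ is a vertex of $\Lambda$ with support $\{m,l\}$. So $v_m=v_j$, as claimed. If $R$ is not a coordinate facet, then $\alpha(a)$ has support $\{l\}$. It lies in all the facets of $F$ containing $E\cap F$, with at most one exception. So at $\alpha(a)$ the vector $X=te+z_lv_l$ lies on a vertex of $\Xi$ (possibly at the origin), with $z_l>0$. This contradicts \eqref{eq:generic} if $t\neq0$, and Lemma~\ref{lem:V}(2) if $t=0$.

The twin classes with more than $N+17$ elements are therefore exactly the sets of coordinate facets of one type. The class of type $v$ has $m_v$ or $m_v-1$ elements, and this number determines $v$. This proves (1). In particular, $\varphi$ respects supports.

(2) By Lemma~\ref{lem:faces}, the bases of $F$ are its minimal faces lying in none of its coordinate facets. Among the faces covering a base, the ribs and their labels are recognized from supports. Finally, $E\cap F$ is the largest face of $F$ that contains a base and no rib.

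(3) The facet $F$ is a coordinate facet if and only if some twin class has $m_v-1$ elements. It is a wall if and only if $E\cap F$ has codimension $2$ in $F$. In the remaining cases, $E\cap F$ is an end or is the middle facet of $E$. An end contains only one base and has no point with empty support. The middle facet of $E$ contains two bases if $T$ is a half tile, and contains the origin if $T$ is a core tile. So the two cases are distinguished. The label of a lid is determined by those of its ribs. A wall contains $E$, and the number of free facets of $E$ gives the class of $T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stars in an arbitrary tiling}\label{se:Stars}

From now on, $\T$ is an arbitrary $\PP$-tiling. For each tile we fix a combinatorial isomorphism with a prototile, and use it to transport the terminology of \S\ref{se:Prototiles}. Proposition~\ref{prop:match} then applies to the common facet of any two adjacent tiles. We view $\E^d$ as the hyperplane $x_0=1$ of $\R^{d+1}$, and write $\sspan{Y}$ for the linear span of $Y$. A \emph{ridge} is a face of dimension $d-2$.

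The \emph{star} $\St$ of a spine $E$ is the set of tiles containing $E$. Their images in $\R^{d+1}/\sspan E$ generate a fan $\Psi$, the \emph{link} of $E$.

The facets of a tile that contain its spine are its walls, and any two faces of $\Psi$ are joined by a chain of adjacent faces. By Proposition~\ref{prop:match}, all tiles of $\St$ therefore have spine $E$, are of the same class, and give $E$ the same bases, ends and typed coordinate facets. So the stars partition the set of tiles. We call a star \emph{full} if its tiles are. Permuting indices of equal type, we may assume that $E\cap Z_j$ is the same for all tiles of $\St$.

Each vertex of $\Psi$ is a ridge containing $E$, and we give it the label of the ribs that it contains. By Proposition~\ref{prop:match} this is well defined, and it satisfies Definition~\ref{def:over}(1). Here $\Phi=\Phi_1$ if $\St$ is full, and $\Phi=\Phi_0$ otherwise.

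\subsection{Charts}\label{ss:Charts}
Fix a base $\Lambda$ of $E$. Its facets are the $\Lambda\cap Z_j$. For each $j$, choose a nonzero linear form $y_j$ on $\sspan\Lambda$ that is nonnegative on $\Lambda$ and vanishes on $\Lambda\cap Z_j$. The next lemma is Lawrence's argument.

\begin{lem}\label{lem:Lawrence}
After multiplying the $y_j$ by positive constants, we have $\sum_jy_jv_j=0$ on $\sspan\Lambda$, and the three coordinates of this identity span all linear relations among the $y_j$.
\end{lem}

\begin{proof}
The map $(y_j)$ embeds the $(n-3)$-dimensional space $\sspan\Lambda$ in $\R^n$. Write its image as $\{y\mid\sum y_jv'_j=0\}$, with $v'_j\in\R^3$. The supports of the vertices of $\Lambda$ are the positive circuits of $(v'_j)$, and they are also those of $(v_j)$. In particular, $v'_l$ is a negative multiple of $v'_j\neq0$ whenever $v_l=-v_j$.

In either family, a circuit can be made positive by replacing some indices by indices of opposite type. So the two families have the same matroid, and $v'_j=c_jAv_j$ by Lemma~\ref{lem:V}(1). The sign of $c_j$ is constant on each positive circuit, hence constant by connectedness. Changing the sign of $A$ if necessary, we have $c_j>0$. Replace $y_j$ by $c_jy_j$.
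\end{proof}

Let $G_\tau\supseteq\Lambda$ be one of the faces defined in \S\ref{ss:Faces}, in any tile of $\St$. By Lemma~\ref{lem:faces}(1), $y_j$ has a unique linear extension to $\sspan{G_\tau}$ that vanishes on $G_\tau\cap Z_j$. These extensions are compatible with restriction to smaller faces. Put
\[
P=\sum_jy_jv_j\colon\ \sspan{G_\tau}\longrightarrow\R^3 .
\]

\begin{lem}\label{lem:charts}
The image of a rib $G_r$ under $P$ generates the ray $r$. If $\tau$ is a face of $\Xi$, then $P$ induces an isomorphism $\sspan{G_\tau}/\sspan\Lambda\to\R^3$, and the $y_j$ are linearly independent on $\sspan{G_\tau}$.
\end{lem}

\begin{proof}
As $P$ vanishes on the facet $\Lambda$ of $G_r$, the set $P(G_r)$ lies on a single ray. By Lemma~\ref{lem:faces}(3), it contains a positive combination of $v_j$ and $v_l$ whenever these are independent and their cone contains $r$. Two such cones span different planes, so the ray is $r$.

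If $\tau$ is a face, its vertices span $\R^3$. So $P$ is onto, and we conclude by comparing dimensions. A relation among the $y_j$ restricts to one on $\sspan\Lambda$, so it reads $\ell\circ P=0$ for some linear form $\ell$. Since $P$ is onto, $\ell=0$.
\end{proof}

Let $\psi_\tau\colon\R^3\to\R^{d+1}/\sspan\Lambda$ be given by the inverse of this isomorphism. If two such faces $G_\tau$, in the same tile or in adjacent tiles of $\St$, share a rib $G_r$, then their maps agree on $r$.

\begin{prop}\label{prop:star}
The link of $E$ is isomorphic to $\Phi$ by its labelling. For each $j$, the hyperplane $\sspan{Z_j}$ is the same for all tiles of $\St$.
\end{prop}

\begin{proof}
For a tile over a hexagon $\sigma$, the map $\psi_\sigma$ taken modulo $\sspan E$ sends the vertices of $\sigma$ to those of the corresponding face of $\Psi$. Two tiles sharing a wall share its ribs. So these maps are charts, and Theorem~\ref{thm:rigid} applies.

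Fix a nonzero form on $\sspan E$ vanishing on $E\cap Z_j$. For $T\in\St$, let $y_T$ be its extension to $\R^{d+1}$ that vanishes on the facet $Z_j$ of $T$. If $T$ and $T'$ share a wall $F$, then $y_T-y_{T'}$ vanishes on $E$ and on $F\cap Z_j$, hence on $F$. For fixed $T_0\in\St$, the differences $y_T-y_{T_0}$ thus define a piecewise linear function on $\Psi$ that vanishes on one face. By Theorem~\ref{thm:rigid}, it is zero.
\end{proof}

\subsection{Stars interlock}\label{ss:Lock}
Let $D$ be an end of $E$, and let $\Lambda$ be its base. By Proposition~\ref{prop:star}, for each face $\tau$ of $\Xi$ there is exactly one lid $F_\tau\supseteq D$ with label $\tau$ among the tiles of $\St$. If $\tau,\tau'$ are adjacent, then $F_\tau\cap F_{\tau'}$ is a ridge, which we say lies \emph{over} the edge $\tau\cap\tau'$. The one or two tiles of $\St$ containing this ridge form a \emph{wedge}, bounded by $F_\tau$ and $F_{\tau'}$. A wedge is \emph{reflex} if its dihedral angle exceeds $\pi$.

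In the $4$-dimensional space $W=\R^{d+1}/\sspan D$, the cone of $F_\tau$ is generated by its ribs, so it is the image of $\tau$ under $\psi_\tau$. These maps form a piecewise linear map $\psi\colon\R^3\to W$ on $\Xi$, injective on each face. By Lemma~\ref{lem:PL}(2),
\begin{equation}\label{eq:graph}
\psi(x)=Ax+h_+(x)u_++h_-(x)u_-,
\end{equation}
where $A$ is linear and injective and $u_\pm\in W$. Two lids of one tile span different hyperplanes, so $u_\pm\notin A(\R^3)$.

\begin{lem}\label{lem:wedges}
A wedge over an edge that is not a crease has angle $\pi$. If $\St$ is full, its wedges over $\partial Q$ are reflex. If $\St$ is not full, its wedges over $\partial Q'$ and over the hips are reflex.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:graph}. Near either pole, \eqref{eq:graph} shows that the lids form the graph of $h$ in suitable linear coordinates on $W$. Adjacent lids bound a common wedge, so $\St$ lies on the same side of the graph along all these lids.

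A wedge consisting of a single tile has angle less than $\pi$. If $\St$ is full, this applies over the hips, so $\St$ lies below the graph. It is then reflex where $h$ bends convexly. If $\St$ is not full, it applies over $\partial Q$, so $\St$ lies above the graph. It is then reflex where $h$ bends concavely.
\end{proof}

\begin{prop}\label{prop:lock}
The tiles across the lids $F_\tau$ all belong to a single star $\St'$, which also has $D$ as an end. Exactly one of $\St$ and $\St'$ is full.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:match}, the tile across $F_\tau$ has $F_\tau$ as a lid, with the same end, the same label and the same labelled ribs. So, around the ridge over an edge $\tau\cap\tau'$, the tiles of $\T$ are grouped into wedges of distinct stars, separated by lids labelled alternately $\tau$ and $\tau'$. At most one of these wedges is reflex.

A slope has an edge in $\partial Q$ and an edge in $\partial Q'$. By Lemma~\ref{lem:wedges}, a lid labelled by a slope therefore separates a full star from one that is not full.

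Now consider a ridge over a crease $\tau\cap\tau'$, where we may assume that $\tau$ is a slope. The lids labelled $\tau$ divide the wedges around this ridge into pairs. By the previous paragraph and Lemma~\ref{lem:wedges}, each pair contains a reflex wedge. So there are exactly two wedges. The same holds over any other edge, because there all wedges have angle $\pi$.

Thus, whenever $\tau$ and $\tau'$ are adjacent, the tiles across $F_\tau$ and $F_{\tau'}$ belong to the same star. The proposition follows.
\end{proof}

We say that $\St$ and $\St'$ are \emph{interlocked}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The apex of a tiling and combinatorial aperiodicity}\label{se:Apex}

In the tiling of Proposition~\ref{prop:exists}, the origin is the common point of the coordinate hyperplanes and the affine hull of any spine. We now recover this point in $\T$.

\subsection{The apex of a star}
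Let $\St$ be a star with spine $E$. By Proposition~\ref{prop:star} and Lemma~\ref{lem:charts}, the subspace $L=\bigcap_j\sspan{Z_j}$ depends only on $\St$ and has dimension $2$. The \emph{apex} of $\St$, and of each of its tiles, is the subspace
\[
O=L\cap\sspan E .
\]
Let $E^*=E$ if $\St$ is full, and let $E^*$ be the middle facet of $E$ otherwise.

\begin{lem}\label{lem:nonzero}
We have $L\cap\sspan{E^*}\neq0$.
\end{lem}

\begin{proof}
Write $\dim\sspan{E^*}=n+1-\rho$, so that $\rho\in\{2,3\}$. Consider the $n$ forms defining the hyperplanes $\sspan{Z_j}$, and the space of linear relations among their restrictions to $\sspan{E^*}$.

For $v\in V$, let $J_v=\{j\mid v_j=\pm v\}$. The points of $E^*$ with support in $J_v$ form a face. In the prototile it is defined by $t=0$ and one equation in the variables $z_j$, $j\in J_v$, so it has dimension $|J_v|-1$. The $n-|J_v|$ forms indexed outside $J_v$ vanish on this face, so their rank on $\sspan{E^*}$ is at most $n+1-\rho-|J_v|$. They therefore satisfy $\rho-1$ independent relations.

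If the whole space of relations had dimension $\rho-1$, then every relation would avoid every $J_v$, and so would be trivial. This is impossible as $\rho\geq2$. Hence the $n$ forms have rank at most $n-\rho$ on $\sspan{E^*}$, and they have a common nonzero zero.
\end{proof}

\begin{lem}\label{lem:transmit}
Interlocked stars have the same apex, and it has dimension $1$.
\end{lem}

\begin{proof}
Let $\St$ and $\St'$ be interlocked along the end $D$, with $\St'$ full. We mark the objects attached to $\St'$ with a prime, and number the coordinate facets so that they agree on $D$.

Let $T'\in\St'$ lie over the inner face containing $e$. In this face, let $\tau_1$ be a slope with an edge on the diameter, and let $\tau_2$ be the half of $Q'$. Let $\tau_0$ be the face of $\Xi$ adjacent to $\tau_1$ across $\partial Q$, and let $T\in\St$ lie over $\tau_0\cup\tau_1$. By Proposition~\ref{prop:lock}, the lids $F_i=F_{\tau_i}$ are common to the two stars.

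The $j$-th coordinate facets of $F_1$ and $F_2$ are distinct facets of the facet $Z'_j$ of $T'$, so they span $\sspan{Z'_j}$. Both lie in $\sspan{Z_j}$. Hence $\sspan{Z_j}=\sspan{Z'_j}$ for all $j$, and $L=L'$.

Let $S$ and $S'$ be the walls of $T$ and $T'$ over the diameter. Let $R_i\subset F_i$ be the ridge over the edge of $\tau_i$ on the diameter. Then $\sspan S=\sspan{R_0\cup R_1}$ and $\sspan{S'}=\sspan{R_1\cup R_2}$. By \eqref{eq:graph}, the images of $R_0,R_1,R_2$ in $W$ lie in the $3$-dimensional space $A(\{x_1=0\})+\R u_+$. So $\sspan S=\sspan{S'}$.

This hyperplane contains both spines. It does not contain $L$, because the prototile of $T'$ contains points $(t,0)$ with $t>0$, and these lie in all coordinate facets but in no wall. So $O$ and $O'$ are contained in the $1$-dimensional space $L\cap\sspan S$. By Lemma~\ref{lem:nonzero}, both are equal to it.
\end{proof}

Every star has an end. So every apex has dimension $1$, and $O=L\cap\sspan{E^*}$.

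\begin{prop}\label{prop:apex}
All tiles of $\T$ have the same apex, and it is spanned by a point $o$ of $\E^d$.
\end{prop}

\begin{proof}
For the first assertion, it suffices to compare two tiles with a common facet $F$. If $F$ is a wall, they lie in the same star. If $F$ is a lid, apply Proposition~\ref{prop:lock} and Lemma~\ref{lem:transmit}. Suppose that $F$ is a coordinate or middle facet. Then $O\subseteq\sspan F\cap\sspan E=\sspan{E\cap F}$. So $O$ is the intersection of $\sspan{E\cap F}$ with the spans of the coordinate facets of $F$. By Proposition~\ref{prop:match}, this description is the same for both tiles.

By Proposition~\ref{prop:lock}, there is a full star. Consider its two tiles over the faces of $\Phi_1$ containing $e$ and $-e$. They contain points $a$ and $a'$, respectively, that lie in $L$ and in no wall. Modulo $\sspan E$, these points are interior to distinct faces of the link, while the image of $L$ is a line. So their images are negative multiples of each other, and a convex combination $o$ of $a$ and $a'$ lies in $L\cap\sspan E$.
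\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{thm:main}
The set $\PP$ of Definition~\ref{def:P} admits a tiling, and every $\PP$-tiling has a finite combinatorial automorphism group.
\end{thm}

\begin{proof}
Existence is Proposition~\ref{prop:exists}. Let $\T$ be a $\PP$-tiling, and let $o$ be the point given by Proposition~\ref{prop:apex}. For a tile $T$ with spine $E$, we have
\[
T\cap\{o\}=T\cap L\cap\sspan E=E\cap Z_1\cap\dots\cap Z_n .
\]
In the prototile, the right-hand side is defined by $z=0$ and $te=0$. So it is nonempty exactly when $T$ is a core tile. The core tiles of $\T$ are thus the tiles containing $o$. They form a nonempty set, which is finite by local finiteness.

Any two facets of a core tile meet, by Lemma~\ref{lem:faces}, since a core tile has only one base. Every other tile has two disjoint lids. So each combinatorial automorphism of $\T$ permutes the core tiles, and hence permutes their finitely many flags.

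An automorphism fixing a flag fixes every face of its tile. It then fixes a flag of each adjacent tile, and so it is the identity. The automorphism group therefore acts freely on a finite nonempty set, and is finite.
\end{proof}

Since $d$ can be any sufficiently large integer, Theorem~\ref{thm:intro} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Works and Open Problems}\label{se:Open}

\subsection{On low dimensions}
We have made no attempt to minimize $d_0$, and the construction gives a very large value. The extra dimensions serve to record the shapes of the cones of $\Xi$ in face lattices, and to make the facets recognizable. Theorem~\ref{thm:rigid} itself is $3$-dimensional, but we do not know how to obtain its charts from $3$-dimensional tiles.

\begin{question}
What is the least dimension in which a combinatorially aperiodic set exists? Is there one in $\E^3$?
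\end{question}

\subsection{On a single prototile}
Our proof uses the core tiles as a finite invariant set, so it needs more than one combinatorial type. The following case, singled out in \cite[\S4]{Sc10}, remains open.

\begin{question}
Is there a combinatorially aperiodic set consisting of one convex polytope?
\end{question}

\subsection{On normal tilings}
A tiling by convex polytopes is \emph{normal} if the inradii of its tiles are bounded below and their circumradii are bounded above. The tiling of Proposition~\ref{prop:exists} is not normal, since its tiles grow exponentially.

\begin{question}
Is there a combinatorially aperiodic set that admits a normal tiling?
\end{question}

\end{document}
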